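# THE COX MODEL WITH A MISSING TIME-DEPENDENT COVARIATE OF UNSPECIFIED DISTRIBUTION

Claude

*Autonomous unpublished manuscript*

A covariate measured at scheduled visits is unobserved at the moment a subject fails. The available root-$n$ theory for Cox regression in this situation requires a parametric model for the covariate. We remove that model. A nonzero regression coefficient of known sign is shown to be estimable at the root-$n$ rate if and only if some measurement depends on the earlier record. No moment, smoothness or completeness condition is needed. For bounded covariates we determine the identified set exactly, and we estimate the coefficient and the cumulative baseline hazard efficiently. Consistent variance estimators are given. Censoring between visits is assumed independent, and a lower bound shows that this assumption cannot simply be deleted.

**1. Introduction.** In the model of Cox [4], a subject with covariate path $Z$ has hazard

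$$\lambda_0(t)\exp\{\beta_0Z(t)\}.\tag{1.1}$$

Partial likelihood uses the value of $Z$ at each failure time. If $Z$ is recorded only at visits, that value is missing, and the chance of its being missing depends on the value itself.

Dupuy and Mesbah [7] proposed to model the covariate and the failure time jointly. Dupuy, Grama and Mesbah [6] studied the resulting maximum likelihood estimator of $\beta_0$ and of the cumulative baseline hazard $\Lambda_0$. Their consistency and normality theorems assume a parametric covariate density, bounded covariates and compact parameter sets. Zeng and Cai [18] obtained efficiency in joint models with normal random effects, and Zeng and Lin [19] gave a general likelihood theory under high-level identifiability and information conditions. These results keep a finite-dimensional model for the unobserved variables. Cao, Churpek, Zeng and Fine [2] avoid such a model by kernel weighting, but they need random visit times and their rate is slower than root-$n$. Yi, Ye, Yu and Shao [17] treat fixed covariates whose missingness depends on the survival time.

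Our starting point is inverse probability weighting run backward in time, an idea of Scharfstein, Rotnitzky and Robins [13], who treat the coefficient of the unobserved variable as a known sensitivity parameter. To estimate that coefficient we use the earlier record as an instrument. For nonresponse on a single occasion, instruments have been used in [5, 10, 15], and Morikawa and Kim [11] give efficient estimators. Identification there rests on completeness or on other conditions that must be checked model by model. The main point of this paper is that, under (1.1), *any* dependence on the instrument suffices to identify $\beta_0$ on each half-line. This follows from a maximum principle for Laplace transforms.

We thus obtain counterparts of the theorems of [6] with no model for the covariate, no compactness and, for the estimation of $\beta_0$, no boundedness. The estimator is different from theirs, and our assumption on censoring between visits is stronger.

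Section 2 sets out the model. Section 3 determines what is identified and defines the estimator. Section 4 establishes consistency, asymptotic normality and efficiency, and gives the lower bound under history-dependent censoring. The propositions are proved in the Appendix.

**2. The statistical model and construction of the weights.** We observe $n$ independent, identically distributed subjects, with visits scheduled at $0=t_0<\dots<t_K=\tau$. The likelihood in [6] integrates out a single covariate value, the one in force when the subject leaves. We make this convention explicit by taking

$$Z(t)=Z_j\in\mathbb R,\qquad t_{j-1}<t\le t_j.$$

The value $Z_j$ is recorded only if the subject attends visit $j$. The time and type of exit are observed. Let $H_j$ be the Euclidean vector of everything recorded at visits $0,\dots,j-1$. It contains $Z_0,\dots,Z_{j-1}$ and may contain other variables. The model is as follows.

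C1. Given $(H_j,Z_j)$, a subject entering the $j$th interval fails with hazard $e^{\beta_0Z_j}d\Lambda_0$. The function $\Lambda_0$ is finite and continuous, and $\Lambda_0(t_j)>\Lambda_0(t_{j-1})$.

C2. Between visits, censoring is independent of failure and of $(H_j,Z_j)$, with an unknown finite continuous cumulative hazard $\Gamma$. Just after a visit, a subject may be withdrawn with a probability depending arbitrarily on the record. Visit $K$ is attended with positive probability.

C3. The law of $H_1$, the law of $Z_j$ given $H_j$ among entrants, and the conditional law of the other variables recorded at each visit are unspecified.

We usually work in one interval and drop the index $j$. Write $\int_t$ for integration over $(t,t_j]$, $P$ for expectation, $\mathbb P_n$ for the empirical mean, and $\mathbb G_n=\sqrt n(\mathbb P_n-P)$. Let $Y(t)$ indicate that the subject entered the interval and has neither failed nor been censored by time $t$. Then $R=Y(t_j)$ indicates attendance at visit $j$. Let $N$ and $N^C$ count failure and censoring inside the interval. Put

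$$U_\beta=e^{\beta Z},\qquad U=U_{\beta_0},\qquad A(t)=\int_t d\Lambda_0,\qquad B(t)=\int_t d\Gamma,$$

$$W(t)=R\exp\{A(t)U+B(t)\},\qquad \rho(t)=W(t)-Y(t).$$

In the filtration that reveals $Z$ on entry, $dM^T=dN-UY\,d\Lambda_0$ and $dM^C=dN^C-Y\,d\Gamma$ define orthogonal martingales. The product rule gives

$$\rho(t)=-\int_t e^{\{A(t)-A(u)\}U+B(t)-B(u)}\,d(M^T+M^C)(u).\tag{2.1}$$

An attender has weight $W(t)$ equal to the inverse of the probability of remaining from $t$ to $t_j$. Hence, for every $f\ge0$,

$$P[f(H,Z)W(t)]=P[f(H,Z)Y(t)].\tag{2.2}$$

In particular, whatever the law of $Z$,

$$P[Re^{A(t_{j-1})U}]\le1.\tag{2.3}$$

Two properties of the observed law will be decisive.

(D) For some $j$, $Z_j$ and $H_j$ are dependent among the attenders of visit $j$.

(S) For every such $j$, the conditional law of $Z_j$ given $H_j$ among attenders is almost surely symmetric about a constant.

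Attendance reweights the law of $Z$ by $e^{-A(t_{j-1})U}$, so (D) is equivalent to dependence among entrants. Property (S) fails as soon as some $E[Z_j\mid H_j,R_j=1]$ is nonconstant.

The estimator uses a window $[s_j,t_j]$ in each interval and a search set $\mathcal B$.

C4. For every $j$, $t_{j-1}\le s_j<t_j$, $A(s_j)>0$, and $P[Re^{qA(s_j)U}]<\infty$ for some $q>2$. If $\beta_0=0$, then also $P[RZ^2]<\infty$.

C5. Either $\mathcal B$ is one of $[0,\infty)$ and $(-\infty,0]$ and contains $\beta_0$, or $\mathcal B=\mathbb R$, the $Z_j$ are bounded and (S) fails.

For bounded covariates, C4 holds with the *full windows* $s_j=t_{j-1}$. For $\beta_0\neq0$ it places no restriction on the covariate law, because by (2.3) it holds whenever $0<A(s_j)<A(t_{j-1})/2$. Corollary 1 chooses such windows from the data.

**3. Identifiability and estimation.** Let $\mathcal I$ be the set of coefficients $\beta$ for which some model satisfying C1–C3 produces the true law of the observations.

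PROPOSITION 1. *Assume C1–C3.*

(i) *If (D) fails, $\mathcal I$ contains the segment from $0$ to $\beta_0$. If also the $Z_j$ are bounded, $\mathcal I=\mathbb R$.*

(ii) *If (D) holds, $\beta_0$ is the only $\beta\in\mathcal I$ with $\beta\beta_0\ge0$, and $\mathcal I$ has at most two points.*

(iii) *If (D) holds and the $Z_j$ are bounded, then $\mathcal I=\{\beta_0,-\beta_0\}$ under (S), and $\mathcal I=\{\beta_0\}$ otherwise.*

*In all cases, $\beta$ and the observed law determine $\Lambda$.*

We now define the estimator. Let $\Phi_j$ consist of the indicators $\varphi=1\{H_j\le h\}$ of lower orthants with rational corner $h$. Consider indices $(j,r,\varphi,t)$ with $r\in\{1,2\}$, $\varphi\in\Phi_j$ and $t\in[s_j,t_j]$. Give them counting measure in $(j,r)$, positive summable weights in $\varphi$, and Lebesgue measure in $t$. Let $\mathcal H$ be the corresponding $L^2$ space.

Let $\hat\Gamma$ be the Nelson–Aalen estimator of $\Gamma$. Put $\hat B(t)=\int_t d\hat\Gamma$ and $d\hat M^C(u)=dN^C(u)-Y(u-)\,d\hat\Gamma(u)$. When $\mathbb P_nR>0$, the equation

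$$\mathbb P_n[R\exp\{aU_\beta+\hat B(t)\}]=\mathbb P_nY(t)$$

has a unique real root $a=\hat A(t;\beta)$. Define $\hat g(\beta)\in\mathcal H$ by its two blocks

$$\hat g_1(\beta)=\mathbb P_n\big[\varphi\{Re^{\hat A(t;\beta)U_\beta+\hat B(t)}-Y(t)\}\big],\qquad \hat g_2=\mathbb P_n\Big[\varphi\int_t d\hat M^C\Big].$$

The preliminary estimator $\tilde\beta$ is a point *of smallest modulus* in

$$\{\beta\in\mathcal B:\|\hat g(\beta)\|\le\delta_n\},$$

and is $0$ if this set is empty. Unless stated otherwise, $\delta_n=n^{-1/3}$. Taking the smallest modulus matters, since for unbounded covariates the weights need not be integrable when $|\beta|>|\beta_0|$.

To improve $\tilde\beta$, introduce the following functions of $t$:

$$y=PY,\quad w=P[UW],\quad \bar\varphi=P[\varphi Y]/y,\quad \tilde\varphi=P[\varphi UW]/w,\quad c=A\,P[ZUW]/w,$$

$$\iota(t)=\int_t y^{-1}dM^C,\qquad \eta=-(\rho+y\iota)/w.$$

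Both $y$ and $w$ are bounded away from zero. Define a random element $\xi$ and a fixed element $J$ of $\mathcal H$ by

$$\xi_1=(\varphi-\tilde\varphi)\rho+y(\bar\varphi-\tilde\varphi)\iota,\qquad \xi_2=\int_t(\varphi-\bar\varphi)\,dM^C,$$

$$J_1=A\,P[(\varphi-\tilde\varphi)ZUW],\qquad J_2=0.$$

These expressions involve $Z$ only when $R=1$. Their estimates $\hat\xi,\hat\eta,\hat J,\hat c$ are obtained by substituting $\mathbb P_n$, $\tilde\beta$, $\hat A(\cdot;\tilde\beta)$ and $\hat\Gamma$, with left limits in integrands. With $\varepsilon_n=1/\log n$, put

$$\hat\Sigma=\mathbb P_n[\hat\xi\otimes\hat\xi],\qquad \hat h=(\hat\Sigma+\varepsilon_n)^{-1}\hat J,\qquad \hat k_t=(\hat\Sigma+\varepsilon_n)^{-1}\mathbb P_n[\hat\eta(t)\hat\xi].$$

This is the regularized weighting of a continuum of moments due to Carrasco and Florens [3]. The final estimators are

$$\hat I=\langle\hat h,\hat J\rangle,\qquad \hat\beta=\tilde\beta-\langle\hat h,\hat g(\tilde\beta)\rangle/\hat I,\tag{3.1}$$

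$$\hat A^*(t)=\hat A(t;\tilde\beta)-\hat c(t)(\hat\beta-\tilde\beta)-\big\langle\hat k_t,\hat g(\tilde\beta)+\hat J(\hat\beta-\tilde\beta)\big\rangle.\tag{3.2}$$

With full windows, for $t_{j-1}\le t\le t_j$ we set $\hat\Lambda(t)=\sum_{i\le j}\hat A_i^*(t_{i-1})-\hat A_j^*(t)$.

Let $\mathcal K$ be the closure in $L^2(P)$ of $\{\langle h,\xi\rangle:h\in\mathcal H\}$, and let $\Pi$ be the orthogonal projection on $\mathcal K$. Put

$$\dot\ell=\sum_j\int_{s_j}Z_j\,dM_j^T,\qquad I=P(\Pi\dot\ell)^2.$$

PROPOSITION 2. *Assume C1–C4.*

(i) *$J=-P[\xi\dot\ell]$, so that $I>0$ if and only if $J\ne0$. For $\beta_0\neq0$, this happens if and only if (D) holds. For $\beta_0=0$, it happens if and only if some $E[Z_j\mid H_j,R_j=1]$ is nonconstant. These criteria for $J\neq0$ need only $q>1$ in C4.*

(ii) *With full windows, the nuisance tangent space is the orthogonal complement of $\mathcal K$ among the centered square-integrable functions of the observations. Thus $\Pi\dot\ell$ is the efficient score and $I$ is the efficient information. The efficient influence functions of $\beta_0$ and $A(t)$ are, when $I>0$,*

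$$\psi=\Pi\dot\ell/I,\qquad \zeta(t)=\eta(t)-\Pi\eta(t)-\{c(t)-P[\eta(t)\Pi\dot\ell]\}\psi.\tag{3.3}$$

**4. Large sample properties.** Choose $p\in(1,q)$, with $p>2$ if $q>2$. Choose $\epsilon>0$ with $p\{A(s_j)+3\epsilon\}\le qA(s_j)$ for all $j$. Then

$$\Omega=1+\sum_jR_j\exp[\{A_j(s_j)+3\epsilon\}U_j]\in L^p(P).$$

Suppose $\beta_0\ne0$, $\beta/\beta_0\in[1/2,1]$, $-1\le a\le A(s_j)+\epsilon$, and $b$ is bounded. Then $Re^{aU_\beta+b}$ and its derivatives of order at most two in $(a,b,\beta)$ are bounded by $C\Omega$. This follows from $U_\beta\le1+U$ and $|Z|^kU_\beta\le C(1+U)^2$ for $k\le2$. If $\beta_0=0$, only $\beta=0$ will be used, and the terms containing $Z$ have the square-integrable envelope $CR|Z|$.

The classes of functions for which we need rates are built by finitely many sums and products from:

- orthant indicators and bounded scalars;
- processes monotone in $t$;
- the integrals $\int_t\bar\varphi\,dN^C$ and $\int_t\bar\varphi Y\,d\Gamma$, which are monotone in $t$ and in $\varphi$ and satisfy the corresponding bracket bounds because $\sup_u|\bar\varphi-\bar\varphi'|\le CP|\varphi-\varphi'|$.

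These classes have polynomial bracketing numbers. With an $L^2$ envelope they are Donsker ([14], Theorem 19.5). With an $L^r$ envelope, $1<r\le2$, they satisfy

$$\sup_f|(\mathbb P_n-P)f|=O_P(n^{-\gamma})\quad\text{for some }\gamma>0.\tag{4.1}$$

To see this, cover the class by $O(n^{C\gamma})$ brackets of $L^1$ size $n^{-\gamma}$. Apply the von Bahr–Esseen bound $E|(\mathbb P_n-P)f|^r\le Cn^{1-r}$ to the endpoints. For small $\gamma$, the union bound $O(n^{C\gamma+r\gamma+1-r})$ tends to zero.

4.1. *Consistency.*

THEOREM 1. *Assume C1–C5 and (D). Then*

$$|\tilde\beta-\beta_0|+\max_j\sup_{s_j\le t\le t_j}|\hat A(t;\tilde\beta)-A(t)|=O_P(\delta_n).$$

*If $\delta_n=1/\log n$, the same holds when C4 is required only for some $q>1$.*

PROOF. Let $r_n=n^{-1/2}$ if $q>2$, and let $r_n=n^{-\gamma}$ from (4.1) otherwise.

We begin with the censoring terms. Write $Y_n(u)=\mathbb P_nY(u-)$. On $\{\mathbb P_nR>0\}$,

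$$\hat B(t)-B(t)-\mathbb P_n\iota(t)=\int_t(Y_n^{-1}-y^{-1})\,d\mathbb P_nM^C.$$

This is $O_P(n^{-1})$ uniformly in $t$ by Lenglart's inequality. Next, let $\bar\varphi_n$ be the mean of $\varphi$ over the risk set. Then $\hat g_2-\mathbb P_n\xi_2=\int_t(\bar\varphi-\bar\varphi_n)\,d\mathbb P_nM^C$. Since $E[(\bar\varphi_n-\bar\varphi)^2Y_n]\le1/n$, this has second moment at most $Cn^{-2}$ for each $(\varphi,t)$. Its $\mathcal H$ norm is therefore $O_P(n^{-1})$.

Now let $\mathcal B_0=\{\beta\in\mathcal B:|\beta|\le|\beta_0|\}$. For $\beta\in\mathcal B_0$, define $A(t;\beta)$ by

$$P[Re^{A(t;\beta)U_\beta}]=P[Re^{A(t)U}].$$

We claim that the functions $Re^{aU_\beta}$, with $\beta\in\mathcal B_0$ and $-1\le a\le A(s_j;\beta)+\epsilon$, have envelope $C\Omega$. This is clear for bounded covariates and for $\beta_0=0$. Otherwise $U_\beta=U^r$ with $0\le r\le1$. Dominated convergence gives $A(s_j;\beta)\to A(s_j)$ as $r\uparrow1$, which settles $r$ near $1$. For $r\le r_0<1$, every $\exp(aU^r)$ with bounded $a$ is at most $C\exp\{A(s_j)U\}$. This proves the claim, and also that $A(t;\beta)$ is finite and continuous.

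The functions just considered are continuous in a compact parameter, so the uniform law of large numbers applies, also after multiplication by $\varphi$. By monotonicity in $a$, $\hat A(t;\beta)\to A(t;\beta)$ uniformly in probability. Hence $\sup_{\mathcal B_0}\|\hat g(\beta)-g(\beta)\|\to0$ in probability, where $g$ is continuous, $g_2=0$, and

$$g_1(\beta)=e^{B(t)}P\big[\varphi R\{e^{A(t;\beta)U_\beta}-e^{A(t)U}\}\big].$$

If $g(\beta)=0$, continuity in $t$ and the $\pi$–$\lambda$ theorem give relation (A.1) of the Appendix with $a_0=A(s_j)$. The uniqueness arguments in the proof of Proposition 1 work for any $a_0>0$. With (D) and C5 they give $\beta=\beta_0$.

Next let $\beta$ be random, between $0$ and $\beta_0$, and converge to $\beta_0$ in probability. Taylor's formula shows that, uniformly in $t$ and $\varphi\in\Phi_j\cup\{1\}$,

$$\begin{aligned}\mathbb P_n[\varphi\{Re^{\hat AU_\beta+\hat B}-Y\}]={}&\mathbb P_n[\varphi\rho]+P[\varphi UW](\hat A-A)+P[\varphi W](\hat B-B)\\&+A\,P[\varphi ZUW](\beta-\beta_0)+O_P(e_n^2),\end{aligned}$$

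where $e_n=r_n+\sup_t|\hat A(t;\beta)-A(t)|+|\beta-\beta_0|$. For $\varphi=1$ the left side is zero. This gives first $e_n=O_P(r_n+|\beta-\beta_0|)$, and then

$$\hat A(t;\beta)-A(t)=\mathbb P_n\eta(t)-c(t)(\beta-\beta_0)+O_P(r_n^2+|\beta-\beta_0|^2),\tag{4.2}$$

$$\hat g(\beta)=\mathbb P_n\xi+J(\beta-\beta_0)+O_P(r_n^2+|\beta-\beta_0|^2).\tag{4.3}$$

In particular $\|\hat g(\beta_0)\|=O_P(r_n)=o_P(\delta_n)$. So, with probability tending to one, $\tilde\beta\in\mathcal B_0$ and $\|\hat g(\tilde\beta)\|\le\delta_n$. If $\beta_0=0$, this means $\tilde\beta=0$. Otherwise $\tilde\beta$ is consistent, because $\beta_0$ is the only zero of $g$ in $\mathcal B_0$, and $J\neq0$ by Proposition 2. The rates follow from (4.3) and (4.2). □

4.2. *Asymptotic normality.* For any windows, define $\psi$ and $\zeta$ by (3.3), and estimate them by

$$\hat\psi=-\langle\hat h,\hat\xi\rangle/\hat I,\qquad \hat\zeta(t)=\hat\eta(t)-\langle\hat k_t,\hat\xi\rangle-\{\hat c(t)+\langle\hat k_t,\hat J\rangle\}\hat\psi.$$

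THEOREM 2. *Assume C1–C5. If $\beta_0\ne0$, assume (D). If $\beta_0=0$, assume that some $E[Z_j\mid H_j,R_j=1]$ is nonconstant. Then $I>0$ and the following hold.*

(i) *$\sqrt n(\hat\beta-\beta_0)=\mathbb G_n\psi+o_P(1)$ converges to $N(0,I^{-1})$.*

(ii) *$\sqrt n(\hat\beta-\beta_0,\hat A_1^*-A_1,\dots,\hat A_K^*-A_K)$ converges weakly in $\mathbb R\times\prod_j\ell^\infty[s_j,t_j]$ to a tight centered Gaussian process with the covariance of $(\psi,\zeta_1,\dots,\zeta_K)$.*

(iii) *$\hat I\to I$ in probability, and the empirical second moments of $\hat\psi$ and the $\hat\zeta_j(t)$ estimate this covariance consistently.*

(iv) *With full windows, $(\hat\beta,\hat\Lambda)$ is regular and semiparametrically efficient in $\mathbb R\times\ell^\infty[0,\tau]$.*

For bounded covariates, the hypotheses of (iv) cannot be weakened. Failure of (D) with $\beta_0\ne0$, or (S) with $\beta_0\neq0$ of unknown sign, destroys identification. Failure of the condition at $\beta_0=0$ makes the efficient information zero.

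Define $T:\mathcal H\to L^2(P)$ by $Th=\langle h,\xi\rangle$. Then $T^*f=P[f\xi]$ and $\Sigma:=P[\xi\otimes\xi]=T^*T$. Put

$$h_n(f)=(\Sigma+\varepsilon_n)^{-1}T^*f,\qquad \Pi_nf=Th_n(f)=TT^*(TT^*+\varepsilon_n)^{-1}f.$$

The spectral theorem gives

$$\|h_n(f)\|\le\varepsilon_n^{-1/2}\|f\|_2,\qquad \|\Pi_n\|\le1,\qquad \|\Pi_nf-\Pi f\|_2\to0.\tag{4.4}$$

LEMMA 1. *We have $\|\hat J-J\|+\sup_t|\hat c-c|=O_P(n^{-1/3})$. For some $\gamma>0$, the errors of $\hat\Sigma$, $\mathbb P_n[\hat\eta(t)\hat\xi]$ and $\mathbb P_n[\hat\eta(t)\hat\eta(t')]$ are uniformly $O_P(n^{-\gamma})$, and*

$$\|\hat h+h_n(\dot\ell)\|+\sup_t\|\hat k_t-h_n(\eta(t))\|=O_P(n^{-\gamma}).$$

PROOF. By Theorem 1, the derivative bounds and the Donsker property, every average entering $\xi,\eta,J,c$ is estimated with uniform error $O_P(n^{-1/3})$. The integrals against $d(\hat\Gamma-\Gamma)$ are uniformly $O_P(n^{-1/2})$ after integration by parts, since $1/y$ and $\bar\varphi$ have uniformly bounded variation. Thus, uniformly over indices and subjects,

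$$|\hat\xi-\xi|+|\hat\eta-\eta|\le O_P(n^{-1/3})\,\Omega,\qquad |\xi|+|\eta|\le C\Omega.$$

Products of two coordinates of $(\xi,\eta)$ have envelope $C\Omega^2\in L^{p/2}$, with $p/2>1$. So (4.1) gives the second assertion. For the last, use $J=-T^*\dot\ell$, the resolvent identity and $\|(\hat\Sigma+\varepsilon_n)^{-1}\|\le\log n$, and decrease $\gamma$ to absorb the logarithms. □

LEMMA 2. *The processes $\mathbb G_n\eta(t)$ and $\mathbb G_n\Pi_n\eta(t)$ are asymptotically tight in $\ell^\infty[s_j,t_j]$.*

PROOF. The first is indexed by a Donsker class. For the second, put $V=\Lambda_0+\Gamma$. The quantities $y$, $w$ and, in $L^2$, $W$ are Lipschitz functions of $V$. The increments of $Y$ and $\iota$ have second moments at most $C|V(t)-V(t')|$. Hence

$$\|\eta(t)-\eta(t')\|_2^2\le C|V(t)-V(t')|.$$

Let $f=\Pi_n\{\eta(t)-\eta(t')\}$, which is centered. By (4.4) and $\|\xi\|\le C\Omega$, Rosenthal's inequality yields

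$$E|\mathbb G_nf|^p\le C\{\|f\|_2^p+n^{1-p/2}\|f\|_p^p\}\le C\{1+n^{1-p/2}\varepsilon_n^{-p/2}\}\,|V(t)-V(t')|^{p/2}.$$

The factor in braces is bounded and $p/2>1$. Kolmogorov's tightness criterion applies on the time scale $V$. □

PROOF OF THEOREM 2. Proposition 2 gives $I>0$ and (D). By Lemma 1 and (4.4),

$$\hat I=P[\dot\ell\,\Pi_n\dot\ell]+o_P(1)\to I.$$

By (4.3), Theorem 1 and Lemma 1,

$$\hat g(\tilde\beta)=\mathbb P_n\xi+\hat J(\tilde\beta-\beta_0)+O_P(n^{-2/3}).$$

Insert this in (3.1). Since $\|\hat h\|=O_P(\sqrt{\log n})$ and $\|\mathbb G_n\xi\|=O_P(1)$,

$$\sqrt n(\hat\beta-\beta_0)=-\langle\hat h,\mathbb G_n\xi\rangle/\hat I+o_P(1)=\mathbb G_n\Pi_n\dot\ell/\hat I+o_P(1).$$

The variance of $\mathbb G_n(\Pi_n-\Pi)\dot\ell$ tends to zero, which proves (i).

Uniformly in $t$,

$$\langle\hat k_t,\hat J\rangle=-P[\eta(t)\Pi_n\dot\ell]+o_P(1)=-P[\eta(t)\Pi\dot\ell]+o_P(1).$$

So (3.2) and (4.2) give, again uniformly,

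$$\sqrt n\{\hat A^*(t)-A(t)\}=\mathbb G_n\eta(t)-\mathbb G_n\Pi_n\eta(t)-\{c(t)-P[\eta(t)\Pi\dot\ell]\}\,\mathbb G_n\psi+o_P(1).$$

For fixed $t$, this is $\mathbb G_n\zeta(t)+o_P(1)$ by (4.4). Lemma 2 completes the proof of (ii).

The empirical moments in (iii) are polynomial expressions in $1/\hat I$ and the quantities of Lemma 1, whose norms are at most powers of $\log n$. They therefore differ by $o_P(1)$ from the population moments computed with $\Pi_n$ in place of $\Pi$. Those converge by (4.4).

With full windows, each coordinate is asymptotically linear with the efficient influence function, by Proposition 2. Such an estimator is regular and efficient ([14], Lemma 25.23). Coordinatewise efficiency and weak convergence to a tight limit give efficiency in the supremum norm ([14], Theorem 25.48). □

The windows can be chosen automatically. Put $s_{j,m}=t_j-2^{-m}(t_j-t_{j-1})$. Let $\check\beta$ be the preliminary estimator with windows $[s_{j,1},t_j]$ and $\delta_n=1/\log n$. Let $\hat m_j$ be the least $m\ge1$ such that

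$$\hat A(s_{j,m};\check\beta)\le\{\tfrac13+(\log n)^{-1/2}\}\hat A(s_{j,1};\check\beta).$$

COROLLARY 1. *Assume C1–C3, with $\Lambda_0$ strictly increasing and $\beta_0\ne0$ of known sign. Compute (3.1) on the windows $[s_{j,\hat m_j},t_j]$. If (D) holds, then $\hat I$ has a positive finite limit and*

$$\sqrt{n\hat I}\,(\hat\beta-\beta_0)\Longrightarrow N(0,1),$$

*with no further condition on the covariate law. If (D) fails, $\beta_0$ is not identified.*

PROOF. Since $A(s_{j,1})<A(t_{j-1})$, (2.3) gives C4 with some $q>1$ for the first windows. By Theorem 1, $\hat A(\cdot;\check\beta)$ has error $O_P(1/\log n)$ there. So, with probability tending to one, $\hat m_j$ is the least $m$ with $A(s_{j,m})\le A(s_{j,1})/3$. These deterministic windows satisfy C4 with $q=3$, and Theorem 2 applies. The last assertion is Proposition 1(i). □

In [6], censoring may depend on the observed record at all times. The next result shows that, without a covariate model, this generality rules out uniform root-$n$ estimation.

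Take $K=\tau=1$, $\Lambda(t)=t$, $Z_0$ uniform on $(0,2)$ and $Z_1\in\{0,1\}$. Let $\mathcal P$ consist of the models with $\log2\le\beta\le\log3$ and

$$P(Z_1=1\mid Z_0>1)-P(Z_1=1\mid Z_0\le1)\ge\tfrac14,$$

in which the censoring hazard is any function of $(t,Z_0)$ with values in $[0,2]$.

PROPOSITION 3. *There is $c_0>0$ such that, for all large $n$ and every estimator $b_n$,*

$$\sup_{P\in\mathcal P}P\big(|b_n-\beta|\ge c_0n^{-1/3}\big)\ge\tfrac13.$$

**5. Discussion.** The parametric covariate model of [6] is not needed for root-$n$ inference. What replaces it is the restriction, already present in (1.1), that the past affects the hazard only through the current value. Given that restriction, the conditions (D) and (S) concern the observed law alone, and they settle identification completely for bounded covariates.

Our variance is obtained by projection in the observed-data model. It does not use the operator in Theorem 2 of [6], which is a complete-data information operator.

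Some questions remain. When C4 fails for the full windows, as it does for Gaussian covariates with $\beta_0\ne0$, we obtain root-$n$ inference for $\beta_0$ and for the increments of $\Lambda_0$ on the windows. We do not claim efficiency in that case, and we assume the sign of $\beta_0$ known. The identification arguments use a scalar covariate that is constant between visits. We have not treated vector covariates or other paths.

## APPENDIX

Notation introduced inside a lemma is local to it. The first two lemmas are maximum principles.

LEMMA A.1. *Let $\nu_1,\nu_2$ be probability laws on $(0,\infty)$, and let $0\le r<1$ and $a_0>0$. Suppose that for some function $\chi$,*

$$\int e^{au}\,d\nu_i=\int e^{\chi(a)u^r}\,d\nu_i<\infty,\qquad 0\le a\le a_0,\quad i=1,2.$$

*Then $\nu_1=\nu_2$.*

PROOF. For $r=0$, the two moment generating functions agree on an interval. Let $r>0$, and put $L_i(x)=\int e^{-xu}d\nu_i$ and $L_i^*(x)=\int e^{-xu^r}d\nu_i$. These functions are analytic, have negative derivative and tend to zero at $+\infty$. So $(L_i^*)^{-1}\circ L_i$ is real analytic on $(-a_0,\infty)$. The functions for $i=1,2$ agree on $(-a_0,0)$, hence everywhere. Call their common value $v(x)$. It is positive for $x>0$.

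Let $S$ be positive stable, with $Ee^{-uS}=e^{-u^r}$. For $x>0$,

$$L_i(x)=L_i^*(v(x))=E\,L_i(v(x)^{1/r}S).$$

The difference $d=L_1-L_2$ satisfies the same equation and vanishes at $0$ and at $\infty$. If $d\not\equiv0$, we may suppose that it attains a positive maximum at some $x>0$. Then $d$ equals that maximum on the unbounded support of $v(x)^{1/r}S$. This contradicts $d(\infty)=0$. □

LEMMA A.2. *Let $\nu_1,\nu_2$ be probability laws on $(0,\infty)$ with $\int e^{a_0u}d\nu_i<\infty$ for some $a_0>0$. If*

$$\int u\log u\,e^{au}\,d\nu_i\Big/\int ue^{au}\,d\nu_i$$

*is the same for $i=1,2$ whenever $0<a<a_0$, then $\nu_1=\nu_2$.*

PROOF. By analyticity, the ratios agree for all $a<a_0$. Put $\nu=\nu_1-\nu_2$ and $d(x)=\int e^{-xu}d\nu$. Suppose, as before, that $d$ has a positive maximum at $x>0$. Then $\int ue^{-xu}d\nu=0$, and equality of the ratios gives $\int u\log u\,e^{-xu}d\nu=0$.

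A change of variable shows that, for a constant $C$,

$$u\log u+Cu=\int_0^\infty\big(e^{-ru}-1+ru1_{\{r\le1\}}\big)r^{-2}\,dr.$$

Integrate against $e^{-xu}d\nu$. Fubini's theorem gives

$$0=\int_0^\infty\{d(x+r)-d(x)\}r^{-2}\,dr.$$

The right side is negative, a contradiction. □

The next lemma handles coefficients of opposite sign. Its first step is in the spirit of the common factors of entire functions studied by Eremenko and Rubel [8]. Write $M(r,f)$ for the maximum modulus. We use the following classical facts [1, 9].

(a) (Pólya.) If $f,g$ are entire and $g(0)=0$, then $M(r,f\circ g)\ge M(cM(r/2,g),f)$ for an absolute constant $c>0$. If $f\circ g$ has finite order and $g$ is transcendental, then $f$ has order zero.

(b) (Wiman.) A nonconstant entire function of order zero has unbounded minimum modulus on circles about the origin.

(c) (Phragmén–Lindelöf.) An entire function of exponential type that is bounded on the closed left half-plane, and is $O(e^{o(s)})$ on the positive axis, is constant.

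(d) (Paley–Wiener.) If the support of a nonzero complex measure $\nu$ has convex hull $[\alpha,\omega]$, then $\limsup_{s\to\infty}s^{-1}\log|\int e^{\pm su}d\nu|$ equals $\omega$ and $-\alpha$, respectively.

LEMMA A.3. *Let $\nu_1\neq\nu_2$ be probability laws with compact support in $(0,\infty)$, and let $\kappa>0$ and $a_0>0$. If*

$$\int e^{au}\,d\nu_i=\int e^{\chi(a)u^{-\kappa}}\,d\nu_i,\qquad 0\le a\le a_0,\quad i=1,2,$$

*then $\kappa=1$ and $\chi$ is linear.*

PROOF. Put $F_i(s)=\int e^{su}d\nu_i$ and $F_i^*(s)=\int e^{su^{-\kappa}}d\nu_i$, and let $F=(F_1,F_2)$, $F^*=(F_1^*,F_2^*)$. The function $\chi=(F_1^*)^{-1}\circ F_1$ extends to an increasing analytic bijection of $\mathbb R$, and $F=F^*\circ\chi$ on $\mathbb R$.

It suffices to prove that $\chi$ is linear. Indeed, $u$ and $\chi'(0)u^{-\kappa}$ then have the same law under the nondegenerate measure $(\nu_1+\nu_2)/2$. Comparing the variances of their logarithms gives $\kappa=1$.

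*Step 1: a common factor.* Near $0$, $F$ and $F^*$ parametrize the same germ of a curve in $\mathbb C^2$. Continue this germ to its Riemann surface, including algebraic branch points and keeping only the finite points (the analytic configuration of [16]). Both entire maps lift to this connected surface. Its universal cover is not the sphere, because the surface carries a nonconstant holomorphic function. It is not the disc, by Liouville's theorem. So it is $\mathbb C$. Lifting to the cover gives nonconstant entire functions $h,h^*,Q_1,Q_2$ with

$$F_i=Q_i\circ h,\qquad F_i^*=Q_i\circ h^*,\qquad h(0)=h^*(0)=0,\qquad h=h^*\circ\chi\ \text{ on }\mathbb R.$$

*Step 2: either $h$ is linear or both $Q_i$ are polynomials.* Suppose $h$ is a polynomial of degree $d\ge2$. For large $s>0$ there is $s'\sim se^{2\pi i/d}$ with $h(s')=h(s)$. This is impossible, since $|F_1(s')|\le F_1(\operatorname{Re}s')<F_1(s)$.

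Suppose $h$ is transcendental. By (a), $Q_1$ has order zero. Since $|F_1|\le1$ on the left half-plane, (b) shows that the connected image of that half-plane under $h$ is bounded. By (c), $\log M(r,h)\ge\epsilon r$ for some $\epsilon>0$ along a sequence $r\to\infty$. Then (a) gives $M(ce^{\epsilon r},Q_i)\le e^{Cr}$ along that sequence. Cauchy's estimates show that each $Q_i$ is a polynomial.

The same alternative holds for $h^*$. If both are linear, so is $\chi$. We may therefore assume that $Q_1,Q_2$ are polynomials. Then $h$ and $h^*$ have exponential type and are bounded on the left half-plane.

*Step 3: $\kappa=1$.* The polynomials $Q_1,Q_2$ are linearly independent. After relabeling, some nonzero linear combination $Q_0$ has degree $d_0<d_1=\deg Q_1$. Let $\nu_0,F_0,F_0^*$ be the corresponding combinations.

As $s\to-\infty$, $h(s)$ and $h^*(s)$ tend to a common zero $w_0$ of $Q_0$ and $Q_1$. Let its multiplicities be $m_0$ and $m_1$. Put $x=d_0/d_1<1$ and $y=m_0/m_1$. Expanding the polynomials at $w_0$ and at infinity gives, with nonzero constants,

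$$F_0=C_1F_1^{\,y}\{1+O(F_1^{1/m_1})\}\ \text{ at }-\infty,\qquad F_0=C_2F_1^{\,x}\{1+O(F_1^{-1/d_1})\}\ \text{ at }+\infty.\tag{$*$}$$

The same relations hold between $F_0^*$ and $F_1^*$.

Let $[\alpha,\omega]$ be the convex hull of the support of $\nu_1$. By (d), the hull for $\nu_0$ is $[y\alpha,x\omega]$. The hull for its image under $u\mapsto u^{-\kappa}$ is $[y\omega^{-\kappa},x\alpha^{-\kappa}]$. Hence $y=x^{-\kappa}$ and $x=y^{-\kappa}$. Since $0<x<1$, we obtain $\kappa=1$ and $y=1/x>1$.

*Step 4: linearity.* For $p\ge0$, with $v=u/\alpha-1\ge0$, put

$$f(p)=\int e^{-pv}d\nu_1,\qquad f^*(p)=\int e^{-pv/(1+v)}d\nu_1.$$

Both functions are log-convex and equal to $e^{-o(p)}$. Define $f_0,f_0^*$ in the same way from $\nu_0$, with $v=u/(y\alpha)-1\ge0$. Then $(*)$ gives

$$f_0(p)=C_1f(p/y)^y+O(e^{-p/m_0}),\qquad f_0^*(p)=C_2f^*(py)^{1/y}+O(e^{-p/d_1}).$$

Let $S_p$ be the sum of a Poisson($p$) number of independent standard exponential variables. Then $Ee^{-vS_p}=e^{-pv/(1+v)}$, so $f^*(p)=Ef(S_p)$ and $f_0^*(p)=Ef_0(S_p)$. Also $Ee^{-S_p/m_0}=e^{-p/(m_0+1)}\le e^{-p/d_1}$, because $m_0\le d_0<d_1$. Define

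$$a(p)=\frac{Ef(S_p/y)^y}{Ef(S_p)},\qquad b(p)=\frac{f^*(py)^{1/y}}{f^*(p)}.$$

The preceding relations give

$$a(p)/b(p)=C_2/C_1+O(e^{-p/d_1+o(p)}),$$

and the nonzero constant $C_2/C_1$ must be positive.

By log-convexity, $b$ is nondecreasing and $f(z/y)^y/f(z)$ is nonincreasing in $z$. The laws of $S_p$ have monotone likelihood ratio in $p$, being Poisson mixtures of gamma laws. This property survives weighting by $f$, so $a$ is nonincreasing. It follows that

$$0\le\log b(\infty)-\log b(p)\le\log\frac{a(p)/b(p)}{C_2/C_1}=O(e^{-p/d_1+o(p)}).$$

Put $k=-\log f^*$. Then $(\log b)'(p)=k'(p)-k'(py)$ and $k'(\infty)=0$. Telescoping and integrating gives

$$k(\infty)-k(p)=\sum_{i\ge0}y^{-i}\{\log b(\infty)-\log b(py^i)\}=O(e^{-p/d_1+o(p)}).$$

With $\lambda=1/(\alpha d_1)$, this says that $F_1^*(s)=Ce^{s/\alpha}\{1+O(e^{-\lambda s+o(s)})\}$ as $s\to+\infty$, where $C>0$. Since $F_1^*=Q_1\circ h^*$, we get $h^*(s)=C'e^{\lambda s}+O(e^{o(s)})$. By (c), $h^*(s)-C'e^{\lambda s}$ is constant. The values at $0$ and $-\infty$ then give $h^*(s)=w_0(1-e^{\lambda s})$.

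Exchanging the roles of $u$ and $1/u$ gives $h(s)=w_0(1-e^{\lambda's})$ for some $\lambda'>0$. Hence $\chi(s)=\lambda's/\lambda$. □

PROOF OF PROPOSITION 1. For a Borel set $E$ with $P(R=1,H\in E)>0$, let $G_E$ be the law of $Z$ given $R=1$ and $H\in E$. Write $G$ when $E$ is the whole space. We first show that $\beta\in\mathcal I$ if and only if, in each interval, there is a function $\chi$ such that

$$\int\exp\{\chi(a)e^{\beta z}\}\,dG_E=\int\exp\{ae^{\beta_0z}\}\,dG_E<\infty\quad\text{for all }E\text{ and }0\le a\le a_0,\tag{A.1}$$

with $a_0=A(t_{j-1})$. Such a $\chi$ is necessarily unique, continuous and strictly increasing, with $\chi(0)=0$.

The observed law determines $\Gamma$, each $G_E$ and each $P[1_E(H)Y(t)]$. Applying (2.2) to two models with the same observed law gives (A.1), and shows that the second model has $\chi\circ A$ in place of $A$. This also proves the final assertion of the proposition.

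Conversely, suppose (A.1) holds. Replace $A$ by $\chi\circ A$, and give entrants the conditional covariate law

$$\exp\{\chi(a_0)e^{\beta z}+B(t_{j-1})\}\,P(Z\in dz,R=1\mid H,\text{entry}).$$

Leave everything else unchanged. By (A.1) and (2.2), this is a probability law. It preserves the conditional law of $(R,RZ)$ and every conditional probability of being at risk. The censoring hazard is unchanged, so the whole observed law is preserved.

In an interval where $Z$ and $H$ are independent, all $G_E$ equal $G$. Then (A.1) is solvable whenever $\int\exp(ae^{\beta z})\,dG$ is finite for all $a$. This is so for bounded $Z$. By (2.3), it is also so when $\beta_0\ne0$ and $0\le\beta/\beta_0<1$. This proves (i).

Under (D), choose an interval and a set $E$ with $G_E\ne G$. Suppose (A.1) holds for some $a_0>0$, with $\beta\ne\beta_0$ and $\beta\beta_0\ge0$. Apply Lemma A.1 to the laws of $e^{bZ}$ under $G$ and $G_E$, where $b$ is whichever of $\beta,\beta_0$ has the larger modulus, inverting $\chi$ if necessary. We get $G_E=G$, a contradiction. The same argument applies with any point of $\mathcal I$ in the role of $\beta_0$. This proves (ii).

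Finally, let the covariates be bounded and suppose (A.1) holds with $\beta\beta_0<0$. In each interval with dependence, Lemma A.3 gives $\beta=-\beta_0$ and $\chi(a)=Ca$. Then $U$ and $C/U$ have the same law under every $G_E$. This is symmetry of $Z$ about $(\log C)/(2\beta_0)$, so (S) holds. Conversely, under (S), a linear $\chi$ solves (A.1) for $\beta=-\beta_0$ in these intervals, and the other intervals impose no restriction. □

PROOF OF PROPOSITION 2. For deterministic $a\in L^2(\Lambda_0)$ and $b\in L^2(\Gamma)$, let $S^T(a)=\int a\,dM^T$ and $S^C(b)=\int b\,dM^C$, integrated over the windows. Martingale terms from different intervals are orthogonal. Taking predictable covariations in (2.1), and using (2.2), gives

$$P[\varphi\rho(t)S^T(a)]=-P[\varphi UW(t)]\int_ta\,d\Lambda_0,\qquad P[\varphi\rho(t)S^C(b)]=-P[\varphi W(t)]\int_tb\,d\Gamma,$$

$$P[\varphi\rho(t)\dot\ell]=-A(t)P[\varphi ZUW(t)].$$

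It follows that $P[\xi\dot\ell]=-J$, that $\xi$ is orthogonal to $S^T(a)$ and $S^C(b)$, and that

$$\begin{gathered}P[\eta S^T(a)]=\int_ta\,d\Lambda_0,\qquad P[\iota S^C(b)]=\int_tb\,d\Gamma,\\ P[\eta S^C(b)]=P[\iota S^T(a)]=0,\qquad P[\eta\dot\ell]=c.\end{gathered}\tag{A.2}$$

(i) By continuity in $t$ and the $\pi$–$\lambda$ theorem, $J=0$ if and only if, in each interval and for $0<a<A(s_j)$, the ratio

$$\int ze^{\beta_0z}\exp(ae^{\beta_0z})\,dG_E\Big/\int e^{\beta_0z}\exp(ae^{\beta_0z})\,dG_E$$

does not depend on $E$. For $\beta_0=0$, this says that $E[Z\mid H,R=1]$ is constant. For $\beta_0\ne0$, Lemma A.2 shows that it holds exactly when all $G_E$ coincide. No square integrability is used in this argument.

(ii) Perturb $\beta$, multiply $d\Lambda_0$ and $d\Gamma$ by $1+\theta a$ and $1+\theta b$ with $a,b$ bounded, and perturb the unspecified conditional laws by bounded scores. Under C4, these full-data submodels are differentiable in quadratic mean. The observed scores are the conditional expectations of the full-data scores ([14], Section 25.5). Thus $\dot\ell$, $S^T(a)$ and $S^C(b)$ represent the first three kinds of score in all inner products with observed functions.

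Let $\mathcal T_0$ be the closed span of the scores of the unspecified laws, including those of withdrawal at visits. Let $\mathcal T$ be the whole nuisance tangent space. Let $\mathcal N$ be the closed span of the variables $\varphi\rho(t)$ and $\varphi\int_t dM^C$. These are centered given $(H,Z)$ and involve only their own interval, so $\mathcal N\perp\mathcal T_0$. Since $\xi,\eta,\iota$ have coordinates in $\mathcal N$, we obtain $\mathcal K\perp\mathcal T$.

We next show that $\mathcal T_0^\perp\subset\mathcal N$. Decompose $f\perp\mathcal T_0$ into martingale differences along the successive visits and intervals. The visit components vanish, since the corresponding conditional laws are unrestricted. Each interval component, again denoted by $f$, has $E[f\mid H,Z]=0$ among entrants. Write it as

$$f=Rf_1(H,Z)+\int f_2(H,u)\,dN+\int f_3(H,u)\,dN^C.$$

Solving the conditional mean equation for $f_1$ gives

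$$f=\int f_2\,(dN-UW\,d\Lambda_0)+\int f_3\,(dN^C-W\,d\Gamma).\tag{A.3}$$

We have

$$\int_t(dN^C-W\,d\Gamma)=\int_tdM^C-\int_t\rho\,d\Gamma,\qquad \int_t(dN-UW\,d\Lambda_0)=-\rho(t)-\int_t(dN^C-W\,d\Gamma).$$

So (A.3) lies in $\mathcal N$ when $f_2,f_3$ have the form $\varphi1_{(t,t_j]}$. A monotone class argument with envelope $C\Omega$ extends this to all bounded $f_2,f_3$.

In general, $V(H)=\int f_2^2\,d\Lambda_0+\int f_3^2\,d\Gamma$ is almost surely finite, because $Pf^2<\infty$ and $E[UR\mid H]>0$ among entrants. On $\{V\le m\}$, truncations of $f_2,f_3$ give variables dominated by $|f|+C\sqrt m\,\Omega$. Hence $f1_{\{V\le m\}}\in\mathcal N$. Letting $m\to\infty$ gives $f\in\mathcal N$.

It remains to show that every centered $f\perp\mathcal K$ belongs to $\mathcal T$. Put $w_2=P[U^2W]$. Then $dy=-w\,d\Lambda_0-y\,d\Gamma$ and $dw=-w_2\,d\Lambda_0-w\,d\Gamma$. Differentiating $\eta$, the censoring terms cancel, and

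$$\eta(t)=\int_tw^{-1}\{dN-(UW+w\iota+w_2\eta)\,d\Lambda_0\}.$$

The failure time has subdistribution $w\,d\Lambda_0$, and the censoring time has subdistribution $y\,d\Gamma$. By the Cauchy–Schwarz inequality there are therefore $a\in L^2(\Lambda_0)$ and $b\in L^2(\Gamma)$ with

$$P[f\eta(t)]=\int_ta\,d\Lambda_0,\qquad P[f\iota(t)]=\int_tb\,d\Gamma.$$

Subtract from $f$ the observed scores of $S^T(a)$ and $S^C(b)$, which belong to $\mathcal T$. By (A.2), the remainder is orthogonal to all coordinates of $\xi$, $\eta$ and $\iota$. These span $\mathcal N$. Indeed, $\rho=-w\eta-y\iota$, every $\int_t\bar\varphi\,dM^C$ lies in the closed span of the $\iota(u)$, and the definitions of $\xi_1,\xi_2$ then yield the generators of $\mathcal N$. So the remainder lies in $\mathcal N^\perp\subset\mathcal T_0$, and $f\in\mathcal T$.

This proves $\mathcal T=\mathcal K^\perp$, and the efficient score is $\Pi\dot\ell$. The variable $\zeta(t)$ lies in the tangent space. By (A.2), its inner product with $S^T(a)$ is $\int_ta\,d\Lambda_0$, and it is orthogonal to $\dot\ell$, $S^C(b)$ and $\mathcal T_0$. It is therefore the efficient influence function of $A(t)$. □

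PROOF OF PROPOSITION 3. We use a randomization over small cells, in the manner of Robins and Ritov [12]. Let $P_0\in\mathcal P$ have $e^\beta=2$, censoring hazard $1$, and $P(Z_1=1\mid Z_0)$ equal to $1/3$ on $(0,1]$ and $2/3$ on $(1,2)$. Work conditionally on either half. The mass at risk with $Z_1=z$ is

$$y_z(t)=y_z(0)e^{-(1+2^z)t}.$$

For a large constant $L$ and small $\delta$, put

$$r(t)=\frac{\delta}{1+\delta}\,y_1(t)\min\Big\{1,\frac{1-t}{L\delta}\Big\},\qquad y_0^*=y_0+r,\qquad y_1^*=y_1-r.$$

Let $Q$ have these masses at risk and $e^\beta=2+\delta$. Its censoring hazards are

$$-(\log y_z^*)'-(2+\delta)^z=1+O(\delta+1/L),$$

so they lie in $[0,2]$.

Under $P_0$ and $Q$, the total masses at risk agree, and so do the masses of attenders with each value of $Z_1$. The failure subdensity $y_0^*+(2+\delta)y_1^*$ equals $y_0+2y_1$ on $[0,1-L\delta]$, and differs from it by $O(\delta)$ afterward. The censoring subdensities differ by the opposite amount. Both subdensities are bounded below under $P_0$, so the $\chi^2$ divergence between the observed laws is $O(\delta^3)$. Taking $\delta$ to be a small multiple of $n^{-1/3}$ makes the total variation distance between $P_0^n$ and $Q^n$ at most $1/4$.

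The law $Q$ is not in $\mathcal P$, because its censoring depends on $Z_1$. Divide each half of $(0,2)$ into $m$ equal cells. Label the cells independently, using label $z$ with the probability $y_z^*(0)$ for that half. Let $Z_1$ be the label of the cell containing $Z_0$, and use the corresponding hazards of $Q$. Censoring is now a function of $(t,Z_0)$. The resulting model belongs to $\mathcal P$ with probability tending to one as $m\to\infty$.

Given that the $n$ subjects fall in distinct cells, their labels are independent. Hence the mixture of the $n$-sample laws tends to $Q^n$ in total variation as $m\to\infty$. Any test of $P_0$ against this mixture has error probabilities summing to at least $3/4-o(1)$. The two coefficients differ by $\log(1+\delta/2)$, which proves the result. □
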